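# The core of an ideal detects birationality in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I\subset k[x_1,\dots,x_s]$ be an $\mathfrak m$-primary ideal generated by forms of one degree. For $s=2$, Kustin, Polini and Ulrich proved that the morphism defined by $I$ is birational onto its image if and only if the core of $I$ is integrally closed. We prove this for every $s$ and in every characteristic. We extend it to non-homogeneous ideals in local rings with a Gorenstein, geometrically integral tangent cone, and we prove a weighted version. We also show that the core determines the function field of the image when the morphism is separable. In general, the core together with one minimal reduction does so.

## 1. Introduction

Throughout, $k$ is an infinite field of any characteristic and $s\ge2$. The *core* of an ideal is the intersection of its reductions. We write $\overline I$ for the integral closure and $\operatorname{adj}(I)$ for Lipman's adjoint ideal.

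### Previous results

Let $I\subset R=k[x_1,\dots,x_s]$ be $\mathfrak m$-primary and generated by forms of degree $d$. Let $\Psi_I$ be the morphism on $\mathbb P^{s-1}$ that these forms define.

Kustin, Polini and Ulrich [KPU, Cor. 5.8] showed that $\Psi_I$ is birational onto its image if and only if $R[It]$ satisfies Serre's condition $R_1$. They also showed that in this case
$$\operatorname{core}(I)=\mathfrak m^{sd-s+1}=\operatorname{adj}(I^s).$$
For $s=2$ they proved a converse: if the core is integrally closed, then $\Psi_I$ is birational [KPU, Cor. 5.14]. Their proof reparametrizes the image curve and is specific to $s=2$.

For $s\ge3$, the converses known to me concern monomial ideals with a reduction generated by $s$ monomials.

- For such ideals, Kohlhaas [K] proved the equivalence of $R_1$, the equality $\operatorname{core}(I)=\operatorname{adj}(I^s)$, and integral closedness of the core (see [KPU, Rem. 5.15]).
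- For the same class in characteristic zero, Polini, Ulrich and Vitulli [PUV, Cor. 4.9] determined which ideals integral over $I$ have the same core as $I$.

Sufficient conditions for a core to be an adjoint, to be integrally closed, or to be a power of $\mathfrak m$ appear in [HyS], [PU] and [FPU2].

### New results

We work with a filtered local ring $(R,\mathfrak m,k)$ of dimension $s$, in one of two settings.

**(L)** The ring $R$ is Noetherian, $\mathfrak a_j=\mathfrak m^j$, and $G=\operatorname{gr}_{\mathfrak m}(R)$ is Gorenstein and geometrically integral over $k$. The ideal $I$ is any ideal with $\overline I=\mathfrak m^d$, where $d\geq1$. For example, $R$ may be a regular local ring of mixed characteristic.

**(W)** The ring $G=k[x_1,\dots,x_s]$ is graded by positive weights $w_i$ with $\gcd(w_1,\dots,w_s)=1$. The ring $R$ is its localization at the origin, and $\mathfrak a_j=G_{\ge j}R$. The ideal $I$ is generated by weighted homogeneous polynomials of degrees $\ge d$, and those of degree $d$ generate an $\mathfrak m$-primary ideal.

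In both settings $G=\bigoplus\mathfrak a_j/\mathfrak a_{j+1}$ is a domain. Hence $\operatorname{ord}(h)=\sup\{j:h\in\mathfrak a_j\}$ is a valuation, and every $\mathfrak a_j$ is integrally closed. Let $V$ be the image of $I$ in $G_d$, let $a(G)$ be the $a$-invariant, and put
$$A=k[V]\subset B=\bigoplus_nG_{nd},\qquad r=[\operatorname{Quot}B:\operatorname{Quot}A],\qquad \sigma=sd+a(G).$$
We regrade $A$ and $B$ so that $V=A_1$. The number $r$ is the degree of the finite morphism $\operatorname{Proj}G\to\operatorname{Proj}A$.

**Theorem A.** *In either setting, the following are equivalent.*

1. *$r=1$, and $I$ contains an element of order $d+1$. (The second condition is automatic in setting (L).)*
2. *$\operatorname{core}(I)=\mathfrak a_{\sigma+1}$.*
3. *$\operatorname{core}(I)$ is integrally closed.*

*If $R$ is normal, they are equivalent to*

4. *$R[It]$ satisfies $R_1$.*

*If $R$ is regular, they are equivalent to*

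5. *$\operatorname{core}(I)=\operatorname{adj}(I^s)$.*

*Moreover, one always has $\mathfrak a_{\sigma+1}\subset\operatorname{core}(I)$ and*
$$\operatorname{length}\bigl(\operatorname{core}(I)/\mathfrak a_{\sigma+1}\bigr)\ \ge\ (r-1)\dim_kV .$$

Setting (W) contains Kohlhaas's ideals and requires no monomial hypothesis. Cores of $\mathfrak m$-primary ideals localize [PUV, Prop. 2.1]. Therefore setting (L), together with [KPU, Cor. 5.8], removes the restriction $s=2$ from the eight equivalences of Kustin, Polini and Ulrich.

**Corollary B.** *Let $I\subset R=k[x_1,\dots,x_s]$ be $\mathfrak m$-primary and generated by forms of degree $d$. The following are equivalent:*

1. *$\Psi_I$ is birational onto its image;*
2. *$R[It]$ satisfies $R_1$;*
3. *$\omega_{R[It]}=\omega_{R[\mathfrak m^dt]}$;*
4. *$\operatorname{End}(\omega_{R[It]})=\operatorname{End}(\omega_{R[\mathfrak m^dt]})$;*
5. *$e(k[I_d])=d^{s-1}$;*
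6. *$\operatorname{core}(I)=\mathfrak m^{sd-s+1}$;*
7. *$\operatorname{core}(I)=\operatorname{adj}(I^s)$;*
8. *$\operatorname{core}(I)$ is integrally closed.*

The core also carries information when $\Psi_I$ is not birational. Write $F(I)\subset k(\operatorname{Proj}R)$ for the function field of the image of $\Psi_I$.

**Theorem C.** *Let $R$ be a standard graded, Gorenstein, geometrically integral $k$-algebra of dimension $s$. Let $I,I'$ be $\mathfrak m$-primary ideals generated by forms of degree $d$.*

*(a) Let $\mathfrak c=\operatorname{core}(I)$, and let $J$ be a reduction of $I$ generated by $s$ forms of degree $d$. Then*
$$[\mathfrak c:(\mathfrak c:J)]_d=R_d\cap\operatorname{Quot}(k[I_d]).$$
*If $I$ and $I'$ share such a reduction, for instance if $I\subset I'$, then $\operatorname{core}(I)=\operatorname{core}(I')$ if and only if $F(I)=F(I')$.*

*(b) Let $R$ be a polynomial ring. If $\Psi_I$ is separable and $I'$ is not a complete intersection, then*
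$$\operatorname{core}(I)\subset\operatorname{core}(I')\iff F(I')\subset F(I).$$
*If $\Psi_I$ and $\Psi_{I'}$ are both separable, then with no further hypothesis*
$$\operatorname{core}(I)=\operatorname{core}(I')\iff F(I)=F(I').$$

I do not know whether separability can be dropped in (b). No other result here requires it.

The main tool is Theorem 2.2, a generation statement for the kernel of the trace map on canonical modules. It takes the place of reparametrization. Section 6 gives examples that limit further generalization.

## 2. The kernel of the trace

Graded $k$-algebras are finitely generated and $\mathbb N$-graded, with degree zero part $k$.

The first lemma is a variant, for singular covers, of Lazarsfeld's global generation theorem for branched covers of projective space [La]. The Frobenius argument is in the spirit of graded tight closure theory [Sm].

**Lemma 2.1.** *Let $k$ be algebraically closed, let $C=k[f_1,\dots,f_s]$ be a standard graded polynomial ring, and let $D\supset C$ be a graded domain finite over $C$. For every homogeneous $v\in D\setminus C$ there is a $C$-linear map $\psi:D\to C$ of degree $-1$ with $\psi(v)\ne0$.*

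*Proof.* It suffices to find $\psi$ of negative degree, since we may multiply it by a power of $f_1$.

*Characteristic $p>0$.* For $q=p^e$ and $\gamma\in\{0,\dots,q-1\}^s$, define $\pi_\gamma:C\to C$ by
$$c=\sum_\gamma\pi_\gamma(c)^qf^\gamma.$$
If $\theta:D\to C$ is $C$-linear of degree $\delta$, then
$$\theta_{q,\gamma}(x):=\pi_\gamma(\theta(x^q))\tag{2.1}$$
is $C$-linear of degree $(\delta-|\gamma|)/q$. It is zero if that number is not an integer.

Choose homogeneous $e_1,\dots,e_m\in D$ forming a basis of $\Omega=\operatorname{Quot}D$ over $\operatorname{Quot}C$. Choose a homogeneous $0\ne c\in C$ with $cD\subset\bigoplus Ce_j$. Write $cx=\sum_j\theta^j(x)e_j$, where $\theta^j:D\to C$ is $C$-linear of some degree $\delta_j$.

Suppose that every map of negative degree kills $v$. Then, for every $q$,
$$cv^q=\sum_j\sum_{|\gamma|\le\delta_j}\theta^j_{q,\gamma}(v)^q\,f^\gamma e_j.\tag{2.2}$$
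Let $T$ be the $k$-span of $c$ and all $f^\gamma e_j$ with $|\gamma|\le\delta_j$. It is finite-dimensional and independent of $q$.

We claim that the multiplication map $\Omega^q\otimes_kT\to\Omega$ is injective for $q\gg0$. The $\Omega$-spans of its kernels form a descending chain in $\Omega\otimes_kT$, so they stabilize. Take the reduced echelon basis of the stable subspace with respect to a $k$-basis of $T$. Its vectors lie in all the kernels, so their entries lie in $\bigcap_q\Omega^q=k$. They would be $k$-linear relations among a basis of $T$, so there are none. This proves the claim.

For large $q$, equation (2.2) now gives $v^q\otimes c\in C^q\otimes_kT$. Thus $v^q\in C^q$ and $v\in C$, a contradiction.

*Characteristic zero.* Let $M\subset D^*=\operatorname{Hom}_C(D,C)$ be the $C$-submodule generated by the elements of negative degree. These elements kill $C$, and $D/C$ is torsion-free because $C$ is normal. So in any characteristic the lemma is equivalent to $\operatorname{rank}_C(D^*/M)=1$.

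Choose a model of $C\subset D$, and of a graded presentation of $D$, over a finitely generated $\mathbb Z$-subalgebra $\Lambda\subset k$. After inverting one element of $\Lambda$, generic freeness and [EGA, 9.7.7] give the following:

- the models of $D/C$ and $D^*/M$ are $\Lambda$-free;
- the formation of $D^*$ and $D^*/M$ commutes with base change;
- the fibers of the model of $D$ are geometrically integral.

The Hilbert function of $D^*/M$ therefore equals that of the corresponding module on a geometric fiber of positive characteristic. The latter module has rank one, and the Hilbert function determines the rank. ∎

Now let $A\subset B$ be any finite extension of graded $k$-algebras of dimension $s$, with $A$ standard graded and $B$ geometrically integral. Put $K=\operatorname{Quot}A$, $E=\operatorname{Quot}B$ and $r=[E:K]$. Write $H^s$ for local cohomology at the irrelevant ideal, and let $\omega_A,\omega_B$ be the graded $k$-duals of $H^s(A),H^s(B)$. Define
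$$N=\ker(\omega_B\to\omega_A).$$

Let $C\subset A$ be any Noether normalization generated by linear forms. Graded local duality identifies $\omega_B$ with $\operatorname{Hom}_C(B,C)(-s)$, and $N$ with the maps that vanish on $A$. In particular, $N$ and $\omega_B/N$ are torsion-free $A$-modules, and $N$ has rank $r-1$.

We will use the following construction twice. Given two $K$-embeddings $\alpha,\beta$ of $E$ into an algebraic closure of $K$, let
$$D_{\alpha\beta}=k[\alpha(B),\beta(B)].$$
This is the quotient of $B\otimes_AB$ by a prime lying over $0\subset A$. Such a prime is minimal, hence homogeneous. So $D_{\alpha\beta}$ is a graded domain finite over $A$, and $\alpha,\beta:B\to D_{\alpha\beta}$ are graded maps.

**Theorem 2.2.** *For every homogeneous $b\in B\setminus K$ one has $bN_{s-1}\not\subset N$. Consequently $N_{s-1}$ spans the $K$-vector space $N\otimes_AK$.*

*Proof.* The condition $b\notin K$ means that $b\ne0$ and $Ab\cap A=0$. This condition and the formation of $N$ are compatible with extending $k$. So assume that $k$ is algebraically closed.

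By general projection, choose $C=k[f_1,\dots,f_s]$ with $K$ separable over $\operatorname{Quot}C$. It suffices to find a $C$-linear map $\phi:B\to C$ of negative degree such that
$$\phi(A)=0,\qquad\phi(Ab)\ne0.$$
If $A=C$, this is Lemma 2.1. Assume $A\ne C$. Then $A\not\subset\operatorname{Quot}C$, because $C$ is normal.

*Case 1: $b$ is not purely inseparable over $K$.* Choose embeddings $\alpha,\beta$ with $v=\alpha(b)-\beta(b)\neq0$. Since $A\not\subset\operatorname{Quot}C$, we have $Av\not\subset C$. Lemma 2.1 gives $\psi:D_{\alpha\beta}\to C$ of degree $-1$ with $\psi(Av)\ne0$. The map $\alpha-\beta$ is $A$-linear and kills $A$, so $\phi=\psi\circ(\alpha-\beta)$ works.

*Case 2: $\operatorname{char}k=p$ and $b^{q_0}\in K$ for some power $q_0$ of $p$.* The $f_i$ form a separating transcendence basis of $K$. Hence
$$b^{q_0}=\sum_{\nu\in\{0,\dots,q_0-1\}^s}b_\nu^{q_0}f^\nu\qquad\text{with } b_\nu\in K.$$
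Since $b\notin K$, there is $\nu\ne0$ with $b_\nu\ne0$. Let $\operatorname{Tr}$ be the field trace of $K$ over $\operatorname{Quot}C$. It maps $A$ to $C$, preserves degrees, and commutes with $p$-th powers. By separability there is $a\in A$ with $\operatorname{Tr}(ab_\nu)\ne0$.

Choose a homogeneous $A$-linear map $\rho:B\to A$ with $\rho(1)\neq0$. After multiplying by a homogeneous element of $A$, we may assume that $c=\rho(1)$ lies in $C$. Then $\rho(x)=cx$ for all $x\in B\cap K$. The map $\theta=\operatorname{Tr}\circ\rho:B\to C$ has degree $\delta=\deg c$.

Let $c_\mu f^\mu$ be a nonzero term of $c$. Choose a power $q_1>\delta$ of $p$, and set
$$q=q_0q_1,\qquad\gamma=q_1\nu+\mu,\qquad\phi=\theta_{q,\gamma}$$
as in (2.1). Since $|\gamma|>\delta$, the map $\phi$ has negative degree and $\pi_\gamma(c)=0$. For $x\in A$ we have $\theta(x^q)=c\operatorname{Tr}(x)^q$, so $\phi(x)=0$. On the other hand,
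$$\theta((ab)^q)=\sum_{\nu',\mu'}c_{\mu'}\operatorname{Tr}(ab_{\nu'})^q\,f^{q_1\nu'+\mu'}.$$
Because $q_1>\delta$, the exponents $q_1\nu'+\mu'$ are distinct elements of $\{0,\dots,q-1\}^s$. The corresponding monomials are linearly independent over $(\operatorname{Quot}C)^q$. Therefore
$$\phi(ab)=c_\mu^{1/q}\operatorname{Tr}(ab_\nu)\ne0.$$

For the last assertion, the common kernel in $B$ of the maps in $AN_{s-1}$ is graded. By what we have proved, it equals $B\cap K$. Thus $KN_{s-1}$ and $N\otimes_AK$ are subspaces of the $\operatorname{Quot}C$-dual of $E$ with the same annihilator $K$. They are therefore equal. ∎

## 3. The kernel of the trace and the core

Return to $G,V,A,B$ as in Section 1. Let $U\subset V^s$ be the set of systems of parameters $\mathbf f=(f_1,\dots,f_s)$ of $G$ contained in $V$. It is open and nonempty. For $\mathbf f\in U$, the ring $G/(\mathbf f)$ is Artinian Gorenstein with socle degree $\sigma$.

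Fix an isomorphism $\omega_G\cong G(a(G))$. It gives
$$N_{s+j}\subset(\omega_B)_{s+j}=G_{\sigma+jd}.$$

For $\mathbf f\in U$ and $C=k[\mathbf f]$, the $C$-module $G$ is free. By local duality there is a $C$-linear map $\tau:G\to C$, lowering $G$-degrees by $\sigma$, such that $h\mapsto\tau(h\,\cdot)$ is an isomorphism $G\to\operatorname{Hom}_C(G,C)$. Consequently, for $h\in\omega_B$,
$$h\in N\iff\tau(hA)=0.\tag{3.1}$$
Likewise, for $h\in G$ and any ideal $\mathfrak q\subset C$,
$$h\in\mathfrak qG\iff\tau(hG)\subset\mathfrak q.\tag{3.2}$$

The case $m=0$ of the next statement is essentially contained in the core formula of [FPU1]. We need all $m\ge0$.

**Proposition 3.1.** *For every $m\ge0$,*
$$N_{s+m}=\bigcap_{\mathbf f\in U}(f_1^{m+1},f_2,\dots,f_s)_{\sigma+md}.$$

*Proof.* If $h\in N_{s+m}$, then $\tau(h)=0$. For degree reasons, $\tau(hG_+)\subset(\mathbf f)^{m+1}C$. Now (3.2) gives the inclusion $\subset$.

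Conversely, let $h$ lie in the intersection. The spaces being intersected have constant dimension, so containing $h$ is a closed condition on $\mathbf f$. The $k$-points are dense in $V^s\otimes\bar k$. We may therefore assume that $k$ is algebraically closed.

Choose $C$ so that $\operatorname{Proj}A\to\operatorname{Proj}C$ is generically étale. Let $y\in\operatorname{Proj}C$ be a general point, and choose the basis $\mathbf f$ of $C_1$ so that $y$ is defined by $f_2,\dots,f_s$. The fiber over $y$ consists of distinct reduced points $y_1,\dots,y_e$. Its coordinate ring is
$$\Gamma=\bigl(A/(f_2,\dots,f_s)A\bigr)[f_1^{-1}]_0\cong k^e.$$
Put $S=G/(f_2,\dots,f_s)$, and let $\bar\tau:S[f_1^{-1}]\to k[f_1^{\pm1}]$ be induced by $\tau$.

Suppose $g\in V$ vanishes at no $y_i$. Then $(g,f_2,\dots,f_s)\in U$, so $h=g^{m+1}u$ in $S$ for some $u\in S_{\sigma-d}$. For degree reasons $\bar\tau(u)=0$. Hence
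$$\bar\tau\bigl(h\,(f_1/g)^{m+1}\bigr)=0.$$

The elements $(f_1/g)^{m+1}$ span $\Gamma$. Indeed, the linear forms $\ell_i(g)=(g/f_1)(y_i)$ on $V$ are pairwise non-proportional. So the rational functions $\ell_i^{-m-1}$ have distinct polar divisors and are linearly independent.

It follows that $\bar\tau(h\Gamma)=0$. Thus every form in $\tau(hA)$ vanishes at $y$. As $y$ is general, $\tau(hA)=0$, and $h\in N$ by (3.1). ∎

Call an ideal $J=(z_1,\dots,z_s)\subset I$ *admissible* if the classes of the $z_i$ in $G_d$ form an element $\mathbf f\in U$. Every $\mathbf f\in U$ arises in this way.

**Lemma 3.2.** *In settings (L) and (W), the following hold.*

*(i) If $J$ is admissible, then $\mathfrak a_j=J\mathfrak a_{j-d}$ for $j>\sigma$, and $\overline{J^n}=\mathfrak a_{nd}$ for $n\ge1$.*

*(ii) The core of $I$ is the intersection of the admissible ideals. In particular, it contains $\mathfrak a_{\sigma+1}$.*

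*(iii) An element of $\mathfrak a_\sigma$ lies in $\operatorname{core}(I)$ if and only if its class in $G_\sigma$ lies in $N_s$.*

*Proof.* (i) The ring $G/(\mathbf f)$ vanishes in degrees $j>\sigma$. For those $j$ we get $\mathfrak a_j=J\mathfrak a_{j-d}+\mathfrak a_{j+1}$. Iteration and Krull's intersection theorem give the first claim. For large $j$ we then have $\mathfrak a_{nd}\mathfrak a_j\subset J^n\mathfrak a_j$. Hence the integrally closed ideal $\mathfrak a_{nd}$ is integral over $J^n$.

(ii) By (i), admissible ideals are reductions of $I$. Conversely, suppose $H\subset I$ and $HI^n=I^{n+1}$. The image $W$ of $H$ in $G_d$ satisfies $WV^n=V^{n+1}$. So $W$ contains a system of parameters, and $H$ contains an admissible ideal.

(iii) Since $\mathbf f$ is a regular sequence in $G$, it generates the ideal of leading forms of $J$. As $\mathfrak a_{\sigma+1}\subset J$, an element of $\mathfrak a_\sigma$ lies in $J$ exactly when its class lies in $(\mathbf f)_\sigma$. Apply Proposition 3.1 with $m=0$. ∎

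We also need the equality
$$\operatorname{Quot}(k[G_d])=\operatorname{Quot}B.\tag{3.3}$$
This is trivial in setting (L). In setting (W) it is a result of Polini, Sammartano and Ulrich [PSU, §5], and here is a short proof.

Each $w_i$ divides $d$, because $V$ does not vanish on the $x_i$-axis. Since the weights have gcd one, the lattice $\{u\in\mathbb Z^s:\sum w_iu_i=0\}$ is generated by the Koszul relations $w_je_i-w_ie_j$. Put $l=\operatorname{lcm}(w_i,w_j)$. The Laurent monomial of such a relation is a power of
$$\frac{x_i^{l/w_i}}{x_j^{l/w_j}}=\frac{x_i^{l/w_i}x_j^{(d-l)/w_j}}{x_j^{d/w_j}},$$
which is a ratio of elements of $G_d$. This proves (3.3).

## 4. Proof of Theorem A

Write $\mathfrak c=\operatorname{core}(I)$.

**The length bound.** By Theorem 2.2, $N_{s-1}$ contains elements $n_1,\dots,n_{r-1}$ that are linearly independent over $K$. The sum $\sum Vn_i\subset N_s$ is direct and has dimension $(r-1)\dim V$. Now apply Lemma 3.2.

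**(1)⇒(2).** Since $r=1$, we have $N=0$. Suppose that some $h\in\mathfrak c$ has order $\sigma-i$ with $i\ge0$.

In setting (L), choose $x$ of order one. Then $x^ih\in\mathfrak c$ has order $\sigma$, contradicting Lemma 3.2(iii).

In setting (W), the $\mathfrak m$-primary ideal $\mathfrak c$ is stable under the grading action of $k^*$. So we may take $0\ne h\in G_{\sigma-i}$. By hypothesis there is $0\ne z\in I\cap G_{d+1}$.

Fix $\mathbf f\in U$ and put $S=G/(f_2,\dots,f_s)$. The ideal $(f_1-z,f_2,\dots,f_s)$ is admissible, so
$$h\equiv(f_1-z)c\pmod{S_{>\sigma}}\qquad\text{for some } c\in S.$$
Let $c_j$ be the component of $c$ of degree $\sigma-i-d+j$. Since $f_1$ is regular on $S$, comparison of degrees gives
$$c_j=0\ \ (j<0),\qquad f_1c_0=h,\qquad f_1c_j=zc_{j-1}\ \ (1\le j\le i).$$
Thus $z^ih=f_1^{i+1}c_i$ in $S$. This holds for every $\mathbf f\in U$, and $z^ih$ has degree $\sigma+id$. By Proposition 3.1, $z^ih\in N_{s+i}=0$, a contradiction.

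**(2)⇒(3).** Every $\mathfrak a_j$ is integrally closed.

**(3)⇒(1).** Suppose first that $r>1$. By (3.3) there is $b\in G_d\setminus K$. Theorem 2.2 gives $n\in N_{s-1}\subset G_{\sigma-d}$ with $bn\notin N_s$. Choose lifts $\tilde b\in\mathfrak a_d=\overline I$ and $\tilde n\in\mathfrak a_{\sigma-d}$.

Since $nV\subset N_s$, Lemma 3.2(iii) shows that $\tilde nI\subset\mathfrak c$. Hence
$$\tilde n\tilde b\in\tilde n\,\overline I\subset\overline{\mathfrak c}.$$
The same lemma shows that $\tilde n\tilde b\notin\mathfrak c$. So $\mathfrak c$ is not integrally closed.

Suppose next that $I$ has no element of order $d+1$. Then we are in setting (W), with $I\cap G_{d+1}=0$ and hence $G_1=0$.

We claim that $G_{\sigma-1}\subset\mathfrak c$. Let $J=(z_1,\dots,z_s)$ be admissible with leading forms $\mathbf f$. Since $I$ is homogeneous, $z_i\equiv f_i$ modulo $\mathfrak a_{d+2}$. The space $(G/(\mathbf f))_{\sigma-1}$ is dual to $(G/(\mathbf f))_1=0$. So each $h\in G_{\sigma-1}$ has the form $\sum c_if_i$ with $c_i\in G_{\sigma-1-d}$. Then
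$$h-\sum c_iz_i\in\mathfrak a_{\sigma+1}\subset J,$$
which proves the claim.

Let $m\ge1$ be minimal with $G_{md+1}\ne0$. It exists because the weights have gcd one. Fix $\mathbf f\in U$ and $0\ne b\in G_{md+1}$. By minimality, $b\notin(\mathbf f)$. Gorenstein duality gives $c\in G_{\sigma-md-1}$ with $bc\notin(\mathbf f)$, so $bc\notin\mathfrak c$. However,
$$c\,(\mathbf f)^m\subset G_{\sigma-1}R\subset\mathfrak c\qquad\text{and}\qquad b\in\mathfrak a_{md}=\overline{(\mathbf f)^mR}.$$
Thus $bc\in\overline{\mathfrak c}$, and again $\mathfrak c$ is not integrally closed.

**(1)⇔(4), for $R$ normal.** By Lemma 3.2(i), the extension
$$\mathcal R=R[It]\subset\mathcal S=\bigoplus_{n\ge0}\mathfrak a_{nd}t^n$$
is finite. Extend $\operatorname{ord}$ to a valuation $v$ of $\operatorname{Quot}(R)(t)$ by
$$v\Bigl(\sum h_nt^n\Bigr)=\min_n(\operatorname{ord}h_n-nd).$$
Its value group is $\mathbb Z$. Let $\mathcal O$ be its valuation ring. Its center on $\mathcal S$ is $Q=\bigoplus\mathfrak a_{nd+1}t^n$, and $Q=\sqrt{\mathfrak m\mathcal S}$ by Lemma 3.2(i).

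We have $\mathcal S_Q=\mathcal O$. To see this, write an element of $\mathcal O$ as $x/y$ with $x,y\in R[t^{\pm1}]$. Multiplying both by $y^{d-1}t^{v(y)}$ makes $v(y)=0$. Multiplying both by a high power of $zt$, where $\operatorname{ord}z=d$, then puts them in $\mathcal S$.

Put $P=Q\cap\mathcal R=\sqrt{\mathfrak m\mathcal R}$. Then $Q$ is the only prime of $\mathcal S$ over $P$. So $\mathcal R_P\subset\mathcal O$ is finite and birational, with residue field extension $K\subset E$. In particular, $P$ has height one. At every other height one prime, $\mathcal R$ localizes to a localization of the normal ring $R[t]$.

Hence (4) holds if and only if $\mathcal R_P=\mathcal O$. By Nakayama's lemma, this holds if and only if $r=1$ and $P$ contains an element of value one.

An element $z\in I$ of order $d+1$ gives such an element, namely $zt$. If there is no such $z$, then we are in setting (W) with $G_1=I\cap G_{d+1}=0$. In that case $I^n\cap G_{nd+1}=0$ for all $n\ge0$, so $P$ has no element of value one.

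**(2)⇔(5), for $R$ regular.** We show that $\operatorname{adj}(I^s)=\mathfrak a_{\sigma+1}$. Adjoints depend only on integral closures. In setting (L) the equality is Lipman's formula $\operatorname{adj}(\mathfrak m^{sd})=\mathfrak m^{sd-s+1}$ [Li, 1.3.2(c)].

In setting (W), $I$ has the same integral closure as $(x_1^{d/w_1},\dots,x_s^{d/w_s})$. By Howald's formula, valid in all characteristics [Ho, HüS], the adjoint of a monomial ideal is generated by the $x^u$ with $u+(1,\dots,1)$ in the interior of its Newton polyhedron. For the $s$-th power the condition reads $\sum w_i(u_i+1)>sd$, that is, $\deg x^u>\sigma$. ∎

## 5. Proof of Theorem C

Here $G=R$ and $V=I_d$. Primes denote the corresponding objects for $I'$.

Fix $\mathbf f\in U$ and put $J=(\mathbf f)$. We use the formula of Fouli, Polini and Ulrich ([FPU1]; see [PUV, Thm. 2.5]):
$$\operatorname{core}(I)=J^{n+1}:I^n\qquad(n\gg0).\tag{5.1}$$
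It holds for every zero-dimensional ideal generated by forms of one degree in a geometrically reduced, Cohen–Macaulay, positively graded algebra over an infinite field.

Let $h\in R_j$. By (3.2), $hI^n\subset J^{n+1}$ if and only if $\tau(hA_nR_i)=0$ for all $i\le\sigma-j$. Only the indices $i\equiv\sigma-j\pmod d$ matter. Multiplying by powers of $f_1$ and using (3.1), we obtain
$$\mathfrak c_j=\{h\in R_j: hR_{\sigma-j}\subset N_s\}.\tag{5.2}$$

This formula gives
$$K'\subset K\ \Longrightarrow\ \operatorname{core}(I)\subset\operatorname{core}(I').\tag{5.3}$$
Indeed, if $K'\subset K$, then $A''=k[V,V']$ is birational over $A$, so $\omega_{A''}\to\omega_A$ is injective. Therefore $N=\ker(\omega_B\to\omega_{A''})\subset N'$.

### Proof of (a)

Since $\omega_B/N$ is torsion-free over $A$, formula (5.2) gives
$$(\mathfrak c:J)_j=\{h\in R_j:hR_{\sigma-d-j}\subset N_{s-1}\}.$$
If $u\in R_d\cap K$, torsion-freeness also gives $uN\subset N$. Hence $u(\mathfrak c:J)\subset\mathfrak c$. If $u\in R_d\setminus K$, then Theorem 2.2 gives
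$$u\,(\mathfrak c:J)_{\sigma-d}=uN_{s-1}\not\subset N_s=\mathfrak c_\sigma.$$
This proves the formula in (a).

The space $R_d\cap K$ generates the field $K$. So if $J$ is a common reduction, equality of the cores implies $K=K'$. The converse follows from (5.3). Finally, $K=K'$ is equivalent to $F(I)=F(I')$, because $K=F(I)(f_1)$ and $K'=F(I')(f_1)$.

### Proof of (b)

By (5.1), the cores commute with extension of $k$. The conditions on the function fields are also unaffected. So assume that $k$ is algebraically closed.

Let $\Psi_I$ be separable. We show that each of the following hypotheses implies $K'\subset K$:

- (i) $\operatorname{core}(I)\subset\operatorname{core}(I')$ and $\dim V'>s$;
- (ii) $F(I')\subset F(I)$.

Let $\alpha,\beta$ be any two $K$-embeddings of $E$. Put $D=D_{\alpha\beta}$ and $Z=\operatorname{Proj}D$.

*Step 1. There is $\lambda\in k^*$ with $\alpha(v)=\lambda\beta(v)$ for all $v\in V'$.*

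Under (ii), the ratio $\alpha(v)/\beta(v)$ does not depend on $v\in V'\setminus\{0\}$. Since $\beta(V')$ has no base points on $Z$, this ratio is a regular function on the projective variety $Z$. It is therefore constant.

Under (i), let $W\subset V'$ be spanned by a system of parameters $g_1,\dots,g_s$. Consider the Čech class
$$\xi=\Bigl[\frac1{g_1\cdots g_s}\Bigr]\in H^s(B)_{-s}.$$
It is killed by $W$, so it pairs to zero with $(WR)_\sigma\subset(\omega_B)_s$. Now
$$N_s=\mathfrak c_\sigma\subset\operatorname{core}(I')\subset WR.$$
So $\xi$ is orthogonal to $N_s$. By the definition of $N$, it lies in the image of $H^s(A)$. Hence $\alpha_*\xi=\beta_*\xi$ in $H^s(D)$. For $u\in W$ we get
$$\Bigl[\frac{\beta(u)}{\alpha(g_1)\cdots\alpha(g_s)}\Bigr]=\beta(u)\,\alpha_*\xi=\beta_*(u\xi)=0.$$

Suppose that $\beta(u)\notin\alpha(W)$. Lemma 2.1, applied to $C'=k[\alpha(W)]\subset D$, gives a $C'$-linear map $D\to C'$ sending $\beta(u)$ to $1$. That map sends the displayed class to a nonzero element of $H^s(C')$, a contradiction. Thus $\alpha(W)=\beta(W)$.

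Fix $0\ne v\in V'$. A general $s$-dimensional subspace $W\subset V'$ containing $v$ is spanned by a system of parameters. These subspaces intersect in $kv$, because $\dim V'>s$. Hence $\alpha(kv)=\beta(kv)$. So $\beta^{-1}\alpha$ is a linear automorphism of $V'$ that preserves every line, and it is a scalar.

*Step 2. $\lambda=1$.*

The maps $\alpha,\beta$ embed $Z$ in $\mathbb P^{s-1}\times\mathbb P^{s-1}$, with both projections finite and surjective. The diagonal has class $\sum_ih_1^ih_2^{s-1-i}$, where $h_1,h_2$ are the hyperplane classes. This class has positive degree on $Z$. So $Z$ contains a point $(x,x)$.

Choose $g\in V$ and $v\in V'$ not vanishing at $x$. Since $\alpha(g)=\beta(g)$, we have $\alpha(v/g)=\lambda\beta(v/g)$. Evaluating at $(x,x)$ gives $\lambda=1$.

Thus all $K$-embeddings of $E$ agree on $V'$. Since $E/K$ is separable, $V'\subset K$, and so $K'\subset K$.

*Conclusion.* The inclusion $K'\subset K$ implies $F(I')\subset F(I)$. By (5.3), it also implies $\operatorname{core}(I)\subset\operatorname{core}(I')$. This proves the first equivalence in (b).

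By symmetry it also proves the second, except for the implication $\Rightarrow$ when one of the ideals, say $I'$, is a complete intersection. In that case
$$I'=\operatorname{core}(I')=\operatorname{core}(I)\subset(\mathbf f)\qquad\text{for every }\mathbf f\in U.$$
Both $I'$ and $(\mathbf f)$ are generated by $s$ forms of degree $d$, so they are equal. As $\mathbf f$ is arbitrary, $I=I'$. ∎

## 6. Limits of the results

**6.1. The length bound is attained.** For $I=(x^2,y^2)\subset k[x,y]$, the core is $I$, and $I/\mathfrak m^3$ has length $2=(r-1)\dim V$.

**6.2. Gorenstein cannot be weakened to Cohen–Macaulay.** Let $R=k[x^3,x^2y,xy^2,y^3]$ and $I=(x^6,x^4y^2,x^2y^4,y^6)$, so that $r=2$. In $k[x,y]$ the core of $(x^2,y^2)^3$ is $(x^2,y^2)^5$ [KPU, Thm. 5.13]. Since $R$ is a direct summand of $k[x,y]$, formula (5.1) gives
$$\operatorname{core}(I)=(x^2,y^2)^5\cap R=\mathfrak m^4.$$
This ideal is integrally closed.

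**6.3. Base points cannot be allowed.** Let $I$ be the edge ideal of two disjoint triangles, localized at the origin of $\mathbb A^6$. Its six generators are algebraically independent quadrics, so $\operatorname{core}(I)=I$. This ideal is radical, hence integrally closed. The exponent matrix has determinant $\pm4$, so the rational map has degree $2$.

**6.4. The gcd criterion is special to $s=2$.** For $s=2$, [KPU] also shows that $\Psi_I$ is birational when the column degrees of the syzygy matrix have gcd one. The ideal $(x^2,xy,y^2,z^2)\subset k[x,y,z]$ has linear syzygies, but $r=2$.

**6.5. The implications (3)⇒(4) and (5)⇒(4) fail for arbitrary $\mathfrak m$-primary ideals.** The ideals in Theorem A have one Rees valuation. Here is an example with two. In characteristic zero, let
$$I=(y^{11},x^3y^9,x^{13}y^3,x^{18})\subset R=k[x,y].$$
The extended Rees algebra $R[It,t^{-1}]$ is a positive affine semigroup ring $k[\Sigma]$. In the exponents $(u_1,u_2,n)$ of $x,y,t$, its facets are defined by
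$$u_1,\qquad u_2,\qquad\ell_1=2u_1+3u_2-33n,\qquad\ell_2=3u_1+5u_2-54n.$$
On each facet, the generators of $\Sigma$ span the full facet lattice. The forms $u_1,u_2,\ell_2$ take every value in $\mathbb N$ on $\Sigma$, whereas $\ell_1(\Sigma)=\mathbb N\setminus\{1\}$. In particular, $R[It]$ fails $R_1$ along the facet $\ell_1=0$.

The top local cohomology of $k[\Sigma]$ is the quotient of $k[\mathbb Z^3]$ by the sum of the localizations at the facets [BH, Thm. 6.2.5]. So the canonical module is spanned by the exponents with
$$u_1,u_2,\ell_2>0,\qquad\ell_1\in\{-1\}\cup\mathbb Z_{>0}.$$
Its component with $n=2$ is $xy\operatorname{core}(I)t^2$ [PUV, Thm. 2.3 and 4.1].

If $n=2$ and $\ell_1=-1$, then $3\ell_2=5\ell_1-u_1+3n=1-u_1\le0$. So the value $\ell_1=-1$ does not occur in this component. Howald's formula now gives $\operatorname{core}(I)=\operatorname{adj}(I^2)$, which is integrally closed.
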